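\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Universality of the local eigenvalue statistics\\ of random systems of homogeneous polynomials}
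\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ random homogeneous polynomials of fixed degree $d\ge2$ in $n$ complex variables. For Gaussian coefficients, Breiding and B\"urgisser computed the mean density of the eigenvalues of such a system. We show that, as $n\to\infty$, this density describes the bulk of the spectrum of a single system on every scale above the mean spacing, which has order $d^{-n}$. On the scale of the mean spacing, the squared moduli of the eigenvalues converge to a Poisson process. Both results hold for every coefficient law with mean zero and variance one that is not supported on a line. No density and no higher moment is required.
\end{abstract}

\section{Introduction}

Ginibre's formula for the mean eigenvalue density of a Gaussian matrix \cite{Gin} led to three further questions. Does it describe a single large matrix? Does it survive when the entries are not Gaussian? What happens on the scale of the individual eigenvalues? In this paper we answer these questions for the bulk of the spectrum of a polynomial system.

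Let $f=(f_1,\dots,f_n)$ consist of complex homogeneous polynomials of degree $d\ge 2$ in $X_1,\dots,X_n$. An \emph{eigenpair} of $f$ is a pair $(v,\lambda)$ with $v\ne0$ and $f(v)=\lambda v$. The pairs $(tv,t^{d-1}\lambda)$, $t\neq0$, form its \emph{class}. We represent classes by unit vectors $v$, so that $|\lambda|$ depends only on the class. If there are finitely many classes, their number is at most $D:=(d^n-1)/(d-1)$, with equality for generic $f$ \cite{CS}. Let $N_f(I)$ be the number of classes with $|\lambda|^2\in I$.

Write
\[
f_i=\sum_{|\alpha|=d}\xi_{i\alpha}\,e_\alpha,\qquad e_\alpha:=\tbinom d\alpha^{1/2}X^\alpha .
\]
Independent standard complex Gaussians $\xi_{i\alpha}$ give the \emph{Weyl distribution}. For it, the main theorem of Breiding and B\"urgisser \cite[Theorem 1.1]{BB} says that
\begin{equation}\label{BB}
\E N_f(I)=\int_I e^{-x}\sum_{m=0}^{n-1}d^{\,n-1-m}\,\frac{x^m}{m!}\,dx .
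\end{equation}
Uniformly for $I$ in a bounded set, this is asymptotic to
\[
\mu_n(I):=d^{\,n-1}\int_I e^{-(1-1/d)x}\,dx .
\]

We assume only that the $\xi_{i\alpha}$ are independent, that the law of $\xi_{i\alpha}$ depends only on the multiset of nonzero entries of $\alpha$, and that
\begin{equation}\label{hyp}
\E\xi_{i\alpha}=0,\qquad \E|\xi_{i\alpha}|^2=1,\qquad \E\xi_{i\alpha}^2=\tau\quad\text{with } |\tau|<1 .
\end{equation}
The inequality $|\tau|<1$ means that the laws are not supported on a line. This covers i.i.d.\ coefficients, for instance $(\pm1\pm\mathrm i)/\sqrt2$. It also covers the systems $f_i=\sum A_{ij_1\dots j_d}X_{j_1}\cdots X_{j_d}$ given by a tensor $A$ with i.i.d.\ entries satisfying \eqref{hyp}.

\begin{thm}\label{main}
Fix $d\ge2$ and $R>0$, assume \eqref{hyp}, and let $n\to\infty$.
\begin{enumerate}
\item If $I_n\subset[0,R^2]$ are intervals with $\mu_n(I_n)\to\infty$, then
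\[
N_f(I_n)/\mu_n(I_n)\to1\quad\text{in probability.}
\]
\item If $I_n^1,\dots,I_n^q\subset[0,R^2]$ are disjoint intervals with $\mu_n(I_n^j)\to\mu^j<\infty$, then $N_f(I_n^1),\dots,N_f(I_n^q)$ converge in distribution to independent Poisson variables with means $\mu^1,\dots,\mu^q$.
\end{enumerate}
\end{thm}

By the second part, the first part holds on the optimal scale. The largest and the smallest scale give the following statements. The first is an analogue of the circular law.

\begin{cor}\label{cor}
\begin{enumerate}
\item With probability tending to one, $f$ has $(1-o(1))D$ classes of eigenpairs. Pick one uniformly, and in it a uniform representative $(v,\lambda)$ with $\|v\|=1$. The law of $\lambda$ given $f$ converges weakly, in probability, to the rotation invariant complex Gaussian law of variance $d/(d-1)$.
\item For each $x>0$, the points $d^{\,n-1}(|\lambda|^2-x)$ converge to a Poisson process on $\mathbb R$ of intensity $e^{-(1-1/d)x}$. Moreover, $d^{\,n-1}\min|\lambda|^2$ converges to the exponential law of mean one.
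\end{enumerate}
\end{cor}

Under \eqref{hyp} alone, the restriction to a bounded range cannot be relaxed.

\begin{prop}\label{sharp}
For every sequence $R_n\to\infty$ there are i.i.d.\ coefficients satisfying \eqref{hyp} for which Theorem~\ref{main}(1) fails when $R$ is replaced by $R_n$.
\end{prop}

\begin{rem}
For real coefficients, the non-real eigenvectors come in conjugate pairs with equal $|\lambda|$, so part (2) would have to be modified. We do not treat that case, nor the largest eigenvalues.
\end{rem}

\subsection{Relation to prior work}

The closest result is \eqref{BB}. It concerns one expectation, for one distribution. Theorem~\ref{main} and Corollary~\ref{cor} appear to be new even for the Weyl distribution.

Breiding \cite{Br1,Br2} later computed the expected number of real eigenvalues of real Gaussian tensors. Mean and joint densities of eigenvectors of symmetric Gaussian tensors are studied in \cite{MS,Sas}. Bonnin \cite{Bon} proved universality of the Wigner--Gurau law, which is defined through trace invariants and not by counting eigenpairs. For Gaussian fields on the real sphere, Kivimae \cite{Kiv} proved concentration of the number of equilibria, and Subag and Zeitouni \cite{SZ} obtained a Poisson limit for the extreme critical values. Poisson statistics in exponentially small windows are known for the energies of discrete spin systems \cite{BK}, where the set of configurations is not random. For matrices, the circular law under a variance assumption is due to Tao and Vu \cite{TV}.

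The proof of \eqref{BB} rests on unitary invariance, which is not available here. A direct comparison with the Gaussian case is not available either, since two moments give an error $1+o(1)$ in each of $n$ equations. We argue as follows. After multiplication by $e^{x_1+\dots+x_k}$, the main part of the $k$-point function of the $|\lambda|^2$ is asymptotically a power series with nonnegative coefficients. We bound each coefficient from below by means of the degree of a complete intersection. These bounds are the products of the weights in \eqref{BB}. They already account for all $D^k$ tuples of classes, so they must be asymptotic equalities.

Several tools are borrowed. The integration formulas are those used in \cite{BB}. The division of the sphere into compressible, arithmetically structured and generic vectors is due to Rudelson and Vershynin \cite{RV}, and was applied to polynomial systems by Nguyen \cite{Ng}. Our use of random shifts in place of Lipschitz bounds is close to the random rounding of Livshyts \cite{Liv}. Dartois and McKenna \cite{DM} used a form of inequality \eqref{supavg} to bound injective norms.

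\medskip
Section~\ref{prelim} collects probabilistic estimates. In Section~\ref{geo} we reduce the problem to delocalized, nearly orthogonal eigenvectors of a slightly smoothed system. In Section~\ref{proofs} we compute their correlation functions and prove the results above.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Constants $C,c>0$ may depend on $d$, on the coefficient laws and on parameters declared fixed. An event is \emph{negligible} if its probability is $O(e^{-An})$ for every fixed $A$.

We write $\langle v,w\rangle=v^T\bar w$, and $\|\cdot\|$ for the Euclidean norm of vectors, matrices and tensors. The $e_\alpha$ are orthonormal. The uniform probability measure on the unit sphere is $\sigma$, and $P_E$ is the orthogonal projection onto $E$. The \emph{mass} of $v$ on a set $S$ of coordinates is $\sum_{j\in S}|v_j|^2$.

A linear form $\ell$ on the homogeneous polynomials of degree $d$ is identified with the vector $\ell_\alpha=\ell(e_\alpha)$, and isometrically with a symmetric tensor. Evaluation at $v$ is $e(v):=v^{\otimes d}$. Thus $\langle e(v),e(w)\rangle=\langle v,w\rangle^d$ and $\sum_\alpha e_\alpha(v)e_\alpha(w)=(v^Tw)^d$.

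We mostly work with
\[
g:=f+\eps\gamma,\qquad 0\le\eps\le e^{-n},
\]
where $\gamma$ is an independent Weyl distributed system. The event $\|\gamma\|>n^{d+1}$ is negligible, and $\max|\xi_{i\alpha}|\le n^{d+1}$ with probability $1-o(1)$.

\subsection{Suprema of random polynomials}

A \emph{square sum of degree $q$} is a finite sum of squared moduli of complex polynomials of degree at most $q$. Every square sum $X$ of degree $q$ on $\C^p$ satisfies
\begin{equation}\label{supavg}
\sup_{\|z\|\le a}X(z)\le\binom{p+q}p\int X(az)\,d\sigma(z).
\end{equation}
Indeed, the reproducing kernel of these polynomials in $L^2(\sigma)$ is constant on the diagonal, and so equals their dimension there. The maximum principle extends the bound to the ball.

\begin{lemma}\label{prod}
Fix $q$ and let $p=O(n)$. Let $X_1,\dots,X_n$ be independent random square sums of degree $q$ on $\C^p$ with $\E X_i(z)\le\beta$ for $\|z\|\le a$. Then
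\[
\E\sup_{\|z\|\le a}\prod_i(1+X_i(z))\le\exp\big(Cn\beta^{1/(q+1)}\big).
\]
\end{lemma}

\begin{proof}
Expand the product and apply \eqref{supavg} to each term. For $0<t<1$ we have $\binom{p+qs}p\le(1-t)^{-p-1}t^{-qs}$. So the expectation is at most $(1-t)^{-p-1}(1+\beta t^{-q})^n$. Take $t=\min(\frac12,\beta^{1/(q+1)})$.
\end{proof}

\begin{lemma}\label{det}
There is an event $\Omega_1$ of probability $1-o(1)$, determined by the variables $\xi_{i\alpha}\one\{|\xi_{i\alpha}|>n^{1/5}\}$, with the following property. For fixed $r$ and $R$, on $\Omega_1$ and outside a negligible event,
\[
\big\|{\textstyle\bigwedge^{n-r}}(Dg(v)-\lambda I)\big\|^2\le e^{o(n)}d^nn!\qquad\text{for all }\|v\|\le1,\ |\lambda|\le R .
\]
\end{lemma}

\begin{proof}
Let $h$ be the conditional expectation of $f$ given these variables. Its coefficients are independent, centered and of variance $o(1)$. Put $X_i(v)=2(\|\nabla h_i(v)\|^2+\sqrt n)/(\kappa n)$, where $\kappa\to0$ so slowly that $\E X_i=o(1)$ on the unit ball. By Lemma~\ref{prod} we have $\sup_v\prod_i(1+X_i(v))\le e^{o(n)}$ on an event $\Omega_1$ of probability $1-o(1)$.

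Condition on these variables, in $\Omega_1$, and on $\gamma$ with $\|\eps\gamma\|\le1$. The coefficients of $f-h$ are then independent, centered, bounded by $2n^{1/5}$ and of variance at most $1+o(1)$. The quantity to be bounded is the sum of the $\binom nr$ Gram determinants $G$ of $n-r$ rows. Each $G$ is a product of squared lengths of projections of rows. The projections have ranks $q=n,\dots,r+1$, and each is determined by the preceding rows.

By Talagrand's inequality \cite{Tal}, a convex $1$-Lipschitz function of independent variables bounded by $L$ is within $CL\sqrt p$ of its mean in $L^{2p}$. Take $p=\lceil\log n\rceil$. A fixed projection of rank $q$ of $\nabla(f_i-h_i)(v)$ has mean square length at most $(1+o(1))(dq+d^2)$. So the length of the projected row $i$ has $L^{2p}$ norm at most $(1+o(1))(\sqrt{dq}+a_i)$, where $a_i=\|\nabla h_i(v)\|+n^{1/4}$. By Cauchy--Schwarz,
\[
(\sqrt{dq}+a_i)^2\le dq\,(1+\kappa n/q)(1+X_i(v)).
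\]
Since $\prod_{q\le n}(1+\kappa n/q)=e^{o(n)}$, we get $\E G^p\le(e^{o(n)}d^nn!)^p$.

Now $G^p$ is a square sum of degree $dpn$. By \eqref{supavg}, applied in $v$ and then in $\lambda$, passing to $\E\sup G^p$ costs a factor $(Cp)^{n+1}$. By Markov's inequality, $\sup G$ exceeds the previous bound by a factor $e^{n/\sqrt p}$ with probability at most $(Cp)^{n+1}e^{-n\sqrt p}$. This is negligible.
\end{proof}

\subsection{Polynomials in independent variables}

Let $\omega_\alpha$ be finitely many independent centered complex variables with
\[
\E|\omega_\alpha|^2=1+o(1),\qquad \E\omega_\alpha^2=\tau+o(1),\qquad \E|\omega_\alpha|^j\le C_jL^j\quad(j\ge1).
\]
Let $W$ be a space of complex linear forms in $\omega$ such that $|\ell_\alpha|\le C\delta\|\ell\|$ for $\ell\in W$. Assume that $L\geq1$ and that $L^j\delta\to0$ for every $j$. For a polynomial $Q$ put $Q^\natural(z)=\E Q(z+\omega)$. Let $\|\cdot\|_G$ be the $L^2$ norm for the standard complex Gaussian law.

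\begin{lemma}\label{poly}
Fix $k$. The following hold uniformly for polynomials $Q\ne0$ of degree at most $k$ in forms from $W$.
\begin{enumerate}
\item $\E|Q(\omega)|^2=(1+o(1))\|Q^\natural\|_G^2$.
\item Let $Y_1,\dots,Y_k\in W$ have Gram matrix $I+o(1)$, and suppose that $\sum_\alpha Y_{a\alpha}\ell_\alpha=o(\|\ell\|)$ for $\ell\in W$. Let $Q$ be a polynomial in forms from a subspace $W_0\subset W$ on which $\langle Y_a,\ell\rangle=o(\|\ell\|)$. Then the law of $(Y_a(\omega))_a$ under $|Q|^2d\Pb/\E|Q|^2$ tends to the standard Gaussian law on $\C^k$.
\item For any linear form $\ell$, with $\varphi_\alpha=\E e^{\mathrm i\Re\ell_\alpha\omega_\alpha}$,
\[
\big|\E\,|Q|^2e^{\mathrm i\Re\ell(\omega)}\big|\le4^k\exp\Big(-\frac1{10}\sum_\alpha(1-|\varphi_\alpha|^2)\Big)\E|Q|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of bounded degree in forms from $W$. Using an orthonormal basis of $W$, we see that its derivative in a direction $\nu$ satisfies $\|\partial_\nu P\|_G\le C\|P\|_G\sup_{\ell\in W}|\ell(\nu)|/\|\ell\|$. In particular $\|\partial_\alpha P\|_G\le C\delta\|P\|_G$. Also $\sum_\alpha\|\partial_\alpha P\|_G^2\le C\|P\|_G^2$.

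(1) Define the Appell polynomials $A_\beta$ by the formal identity $e^{s\cdot\omega}/\E e^{s\cdot\omega}=\sum_\beta s^\beta A_\beta(\omega)/\beta!$. If $Q^\natural=\sum q_\beta z^\beta$, then $Q=\sum q_\beta A_\beta$ and $\|Q^\natural\|_G^2=\sum\beta!\,|q_\beta|^2$. Each $A_\beta$ is a product of centered functions of the $\omega_\alpha$ with $\beta_\alpha>0$. So terms with different supports are orthogonal, and each support carries boundedly many terms. For squarefree $\beta$ we have $A_\beta=\omega^\beta$, of norm $1+o(1)$. The sum of the other terms has squared norm at most
\[
CL^{2k}\sum_\alpha\|\partial_\alpha^2Q^\natural\|_G^2\le CL^{2k}\delta^2\|Q^\natural\|_G^2 .
\]

(2) Let $\kappa_{\alpha,j}$ be the cumulants defined by $\log\E e^{s\omega_\alpha}$. For $P$ as above, the cumulant expansion is the finite sum
\[
(Y_aP)^\natural-Y_aP^\natural=\sum_{j\ge1}\frac1{j!}\sum_\alpha Y_{a\alpha}\,\kappa_{\alpha,j+1}\,\partial_\alpha^jP^\natural .
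\]
As $\kappa_{\alpha,2}=\tau+o(1)$, the term $j=1$ is a derivative in a direction on which each $\ell\in W$ is $o(\|\ell\|)$. By Cauchy--Schwarz, the other terms have norm at most $CL^C\delta\|P^\natural\|_G$. Hence $(Y^\beta Q)^\natural=Y^\beta Q^\natural+o(\|Q^\natural\|_G)$ for each fixed $\beta$. By (1) and polarization, the mixed moments of $Y,\bar Y$ under the weight $|Q|^2$ agree asymptotically with their Gaussian moments under the weight $|Q^\natural|^2$. Under the Gaussian law, $Y$ differs by $o(1)$ from a standard vector independent of $W_0$, and all $L^p$ norms of $Q^\natural$ are comparable. The method of moments gives the claim.

(3) On $L^2(\omega_\alpha)$, let $U$ be multiplication by $e^{\mathrm i\Re\ell_\alpha\omega_\alpha}$. Let $S$ fix the constants and halve the centered functions. Write $x'$ for the centered part of a unit vector $x$, and put $y=USx$. Then
\[
\|Sy\|^2=1-\tfrac34(\|x'\|^2+\|y'\|^2),\qquad \sqrt{1-|\varphi_\alpha|^2}\le\|y'\|+\tfrac32\|x'\| .
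\]
So $SUS$ has squared operator norm at most $1-\frac3{13}(1-|\varphi_\alpha|^2)$. Take the tensor product over $\alpha$. Each monomial of $Q$ involves at most $k$ variables, so $(\bigotimes S)^{-1}$ increases the norm of $Q$ by a factor at most $2^k$.
\end{proof}

\section{Geometric framework}\label{geo}

\subsection{Integration formulas}

In this subsection $\eps>0$. For a unit vector $v$ put $X=Dg(v)P_{v^\perp}$. Since $Xv=0$, the determinant of $P_{v^\perp}(Dg(v)-\lambda I)$ on $v^\perp$ is
\begin{equation}\label{Delta}
\Delta=\frac{\det(X-\lambda I)}{-\lambda}=\sum_{\emptyset\ne S\subset[n]}(-\lambda)^{|S|-1}\det X_{S^c},
\end{equation}
where $X_{S^c}$ is the principal submatrix with the indices in $S$ removed. For a tuple $V=(v_1,\dots,v_k)$ and numbers $\lambda_a$ we write $X^a$ and $\Delta_a$.

Let $\E[\Phi;Y=y]$ denote the conditional expectation of $\Phi$ given $Y=y$, multiplied by the density of $Y$ at $y$. Put $c_n=\pi^{n-1}/(n-1)!$. Let $\Phi\ge0$ be a function of $f,\gamma$ and a tuple of classes, vanishing unless the $e(v_a)$ are linearly independent. The coarea formula on the solution manifold, as in \cite[Section 3]{BB} and conditionally on $f$, gives the Kac--Rice formula
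\begin{equation}\label{KR1}
\E\sum\Phi=c_n^k\iint\E\Big[\Phi\prod_a|\Delta_a|^2;\ g(v_a)=\lambda_av_a\ \forall a\Big]\,d\lambda\,d\sigma^k(V).
\end{equation}
The sum runs over ordered $k$-tuples of classes of $g$.

For $r\ge1$ let $\cZ_r$ be the projective variety $g_{r+1}=\dots=g_n=0$. Almost surely it is a smooth complete intersection. By the theorems of B\'ezout and Wirtinger,
\begin{equation}\label{Bez}
\vol\cZ_r=d^{\,n-r}\pi^{r-1}/(r-1)! .
\end{equation}
Let $G_a$ be the Gram determinant of the $\nabla g_i(v_a)$, $i>r$. With the same proviso on $\Phi$,
\begin{equation}\label{KR2}
\E\int_{\cZ_r^k}\Phi=c_n^k\int\E\Big[\Phi\prod_aG_a;\ g_i(v_a)=0\ \forall a,\ \forall i>r\Big]\,d\sigma^k(V).
\end{equation}

For $v\in\cZ_r$ let $N_v$ be the common kernel of the $\nabla g_i(v)$, $i>r$. It has dimension $r$ and contains $v$. The next lemma rests on a classical identity for minimal submanifolds of spheres; cf.\ \cite{Tak}.

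\begin{lemma}\label{tangent}
For independent uniform points $v,w$ of $\cZ_r$, and with $\mathbf e_j$ the standard basis of $\C^n$,
\[
\E_{v,w}\|P_{N_v}w\|^2=r\,\E_{v,w}|\langle v,w\rangle|^2,\qquad
\E_{v,w}\sum_j\|P_{N_v}\mathbf e_j\|^2\|P_{N_w}\mathbf e_j\|^2\le r^2\,\E_{v,w}|\langle v,w\rangle|^2 .
\]
\end{lemma}

\begin{proof}
On the cone over $\cZ_r$, the Laplacian of $|\langle z,u\rangle|^2$ is $4\|P_{N_z}u\|^2$. Apply the divergence theorem to the part of the cone in the unit ball. This gives $\E_vP_{N_v}=r\Gamma$, where $\Gamma=\E_vvv^*$. The two left sides are therefore $r\operatorname{tr}\Gamma^2$ and $r^2\sum_j\Gamma_{jj}^2$. Finally, $\operatorname{tr}\Gamma^2=\E_{v,w}|\langle v,w\rangle|^2$.
\end{proof}

\subsection{Spread and flat vectors}

A unit vector is \emph{spread} if its mass on every set of at most $\delta_0n$ coordinates is at most $1-\delta_0^2$. The constant $\delta_0$ is fixed by the next lemma.

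\begin{lemma}\label{spread}
There is $\delta_0\in(0,10^{-3})$ such that for fixed $r$, with probability $1-o(1)$, every unit vector $v$ with $\sum_{i>r}|f_i(v)|^2\le\sqrt n$ is spread.
\end{lemma}

\begin{proof}
Let $\sqrt n\,\eta$ be a standard Gaussian vector in $\C^n$ and let $0<t\le\frac18$. Put
\[
X_i(v)=\E_\eta|f_i(v+\eta)|^2,\qquad w(z)=\prod_{i>r}(1+|f_i(z)|^2)^{-1}.
\]
Homogeneous components in $\eta$ are orthogonal, so $\E_\eta|f_i(v+t\eta)|^2\le|f_i(v)|^2+t^2X_i(v)$. By Jensen's inequality and Lemma~\ref{prod}, with probability $1-o(1)$ all $v$ as in the statement satisfy
\[
\E_\eta w(v+t\eta)\ge\exp(-\sqrt n-Cnt^{2/(d+1)}).
\]
A vector that is not spread lies within $2\delta_0$ of a point $u$ of a fixed set of $e^{Cn\delta_0\log(1/\delta_0)}$ vectors with $\frac34\le\|u\|\le1$. A change of Gaussian measure, Cauchy--Schwarz and $w\le1$ give
\[
\E_\eta w(u+t\eta)\ge e^{-8n\delta_0^2/t^2}\big(\E_\eta w(v+t\eta)\big)^2 .
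\]

On the other hand, the variables $|f_1(z)|^2$, $\|z\|=1$, have mean one and are uniformly integrable. To see the latter, split each coefficient into a bounded centered part and a part of small variance. Hence $\E w(z)\le e^{-cn}$ for $\|z\|\ge\frac12$, and so $\E\,\E_\eta w(u+t\eta)\le e^{-cn}$ with $c$ independent of $t$ and $\delta_0$. Choose $t$ small, then $\delta_0$ small, and use Markov's inequality and a union bound.
\end{proof}

Let $\delta=\delta_n\to0$ with $\delta^2\ge1/\log n$. We specify this sequence in Proposition~\ref{rare}.

\begin{dfn}
A unit vector $v$ is \emph{flat} if $|v^Tv|^2\le\delta$ and its mass on every set $S$ is at most $\delta^2+10\sqrt{|S|/n}$. Two unit vectors are \emph{far} if $|\langle v,w\rangle|^2\le\delta$ and $|v^Tw|^2\le\delta$.

A single unit vector is \emph{admissible} if it is spread. For $k\ge2$, a tuple $V=(v_1,\dots,v_k)$ is \emph{admissible} if the $v_a$ are flat, no two are proportional, and $v_1,\dots,v_{k-1}$ are pairwise far. We write $E_V$ for the span of the $e(v_a)$.
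\end{dfn}

A flat vector is spread. Its coordinates have modulus at most $2\delta$, and at least $cn$ of them have modulus at least $(2n)^{-1/2}$.

For $k\ge2$ let $\rho$ be the distance from $v_k$ to the nearest unimodular multiple of one of $v_1,\dots,v_{k-1}$. After relabeling and changing a phase, $v_k=v_1+\rho u$ with $\|u\|=1$.

\begin{lemma}\label{adm}
Let $V$ be admissible and $k\ge2$. The Gram matrix of
\begin{equation}\label{basis}
e(v_1),\ \dots,\ e(v_{k-1}),\ \big(e(v_k)-e(v_1)\big)/\rho
\end{equation}
has its eigenvalues in $[c,C]$. A unit vector $\ell\in E_V$ has mass at most $C\delta^2$ on $\{\alpha:|\ell_\alpha|>n^{-1/3}\}$. For $k=1$ this mass is at most $1-\delta_0^2$.
\end{lemma}

\begin{proof}
The first $k-1$ vectors are orthonormal up to $o(1)$. The last one equals $\sum_jv_k^{\otimes j}\otimes u\otimes v_1^{\otimes(d-1-j)}$, so it is bounded. It remains to show that $e(v_k)$ has distance at least $c\rho$ from the span of the first $k-1$ vectors.

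The vector $e(v_k)-\langle v_k,v_1\rangle^de(v_1)$ is orthogonal to $e(v_1)$ and has norm at least $\rho/\sqrt2$. For $1<a<k$, its inner product with $e(v_a)$ has modulus at most $d\rho(\rho+o(1))^{d-1}$. This settles the case $\rho\le\rho_0$, for a small constant $\rho_0$. If $\rho>\rho_0$, the projection of $e(v_k)$ onto the span has squared norm at most $(1+o(1))\sum_{a<k}|\langle v_k,v_a\rangle|^{2d}\le1-c$.

So $\ell$ is a bounded combination of boundedly many tensor products of unit vectors, each with a flat factor. From that factor remove the coordinates larger than $n^{-1/2}\log n$. There are at most $n/\log^2n$ of them, and their mass is $O(\delta^2)$. Thus $\ell$ is the sum of a vector of norm $O(\delta)$ and a vector with entries $O(n^{-1/2}\log n)$, which gives the second claim. For $k=1$, the inequality $|e_\alpha(v_1)|>n^{-1/3}$ forces all variables of $X^\alpha$ to be among these large coordinates.
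\end{proof}

\subsection{Arithmetic structure and conditioning}

Put $\psi_0(\ell)^2=\sum_\alpha(1-|\E e^{\mathrm i\Re\ell_\alpha\xi_{1\alpha}}|^2)$, so that $|\E e^{\mathrm i\Re\ell(g_1)}|\le e^{-\psi_0(\ell)^2/2}$. Since $|\tau|<1$, Lemma~\ref{adm} and Taylor's formula give, for admissible $V$,
\begin{equation}\label{low}
\psi_0(\ell)\ge c\|\ell\|\qquad(\ell\in E_V,\ \|\ell\|\le n^{1/4}).
\end{equation}

For larger $\ell$ we need a more robust quantity. Let $\xi,\xi'$ be independent copies of the coefficient of a squarefree monomial. With a large constant $L_0$, put
\[
[w]^2=\E\Big(|e^{\mathrm i\Re w(\xi-\xi')}-1|^2\ \Big|\ |\xi|,|\xi'|\le L_0,\ |\xi-\xi'|\ge1/L_0\Big),\qquad
\psi(\ell)^2=\min_{S}\sum_{\alpha\in S}[\ell_\alpha]^2 .
\]
Here $S$ runs over the sets containing at least half of the squarefree $\alpha$. Both $\psi_0$ and $\psi$ are $C$-Lipschitz, and $\psi_0\ge c\psi$. We call $V$ \emph{$T$-generic} if
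\begin{equation}\label{gen}
\psi(\ell)^2\ge\min(\|\ell\|,n^{3/2})\qquad\text{for all }\ell\in E_V\text{ with }n^{1/4}\le\|\ell\|<T .
\end{equation}

We exclude non-generic solutions by comparing volumes. Let $\eta$ be uniform in the unit ball of $\C^{n\times k}$, and normalize the volume so that this ball has volume one. For $Z\in\C^{n\times k}$, with rows $Z_i$, the composition $g_i\circ Z$ is a polynomial in $k$ variables. Put $X_i(Z)=\E_\eta\|g_i\circ(Z+\eta)\|^2\ge\|g_i\circ Z\|^2$. By Lemma~\ref{prod}, the event
\[
\mathcal E_A=\Big\{\prod_i(1+X_i(Z))\le e^{An}\text{ whenever }\|Z\|\le k+4\Big\}
\]
fails with probability at most $e^{(C-A)n}$.

\begin{lemma}\label{pack}
Fix $k,r,A,C_0$ and let $0<\zeta\le1$. Let $B$ be a linear map of norm at most $C_0$ from the homogeneous polynomials of degree $d$ in $k$ variables to $\C^k$. Let $\Lambda$ be a $k\times k$ matrix with $\|\Lambda\|\le C_0\sqrt n$, and put
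\[
F_i(Z)=B(g_i\circ Z)-\Lambda Z_i .
\]
Let $\cU\subset\{\|Z\|\le k+4\}$ be a deterministic open set. Suppose that for $Z\in\cU$, the vector $B(g_1\circ Z)$ lies in any given ball of radius $\zeta$ with probability at most $C_0\zeta^{2k}$.

Consider families of disjoint balls of radius $\zeta$ in $\cU$ whose centers satisfy $\max_{i>r}\|F_i(Z)\|\le C_0\zeta$. On $\mathcal E_A$, their size is bounded by a random variable with expectation at most $e^{Cn}\zeta^{-2kr}\vol\cU$.
\end{lemma}

\begin{proof}
Put $w(Z)=\prod_{i>r}(1+\|F_i(Z)\|^2/\zeta^2)^{-k-1}$. By independence, $\E w(Z)\le(C\zeta^{2k})^{n-r}$ on $\cU$. At a center $Z$, the orthogonality of homogeneous components gives $\E_\eta\|F_i(Z+\zeta\eta)\|^2\le C\zeta^2(1+X_i(Z))$ for $i>r$. By Jensen's inequality, on $\mathcal E_A$ each ball contributes at least $e^{-Cn}\zeta^{2kn}$ to $\int_\cU w$.
\end{proof}

\begin{prop}\label{generic}
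Fix $k,r,R,K'$. Outside a negligible event, every admissible $k$-tuple satisfying
\[
g_i(v_a)=\lambda_av_{a,i}\quad(i>r,\ a\le k)\qquad\text{with }|\lambda_a|\le R
\]
is $e^{K'n}$-generic. For $k=1$, errors of size $e^{-K'n}$ may be allowed in the equations.
\end{prop}

\begin{proof}
It suffices to show, for each fixed $A$, that a failure on $\mathcal E_A$ has probability at most $e^{O(n)}n^{-cn}$.

\emph{Parameters.} For $k=1$ take $Z=v_1$, $\Lambda=\lambda_1$, and let $B$ be evaluation at $1$. For $k\ge2$ take $Z=(v_1,\dots,v_{k-1},u)$. Let $B$ consist of the $k-1$ evaluations and the difference quotient that produce the forms \eqref{basis}; its norm is bounded. The last equation becomes
\[
(g_i(v_k)-g_i(v_1))/\rho=\lambda_ku_i+\nu v_{1,i},\qquad\nu=(\lambda_k-\lambda_1)/\rho .
\]
The left side is $O(X_i(Z)^{1/2})$, and $cn$ of the $|v_{1,i}|$ are at least $(2n)^{-1/2}$. So $|\nu|\le C\sqrt n$ on $\mathcal E_A$. Hence the equations take the form $F_i(Z)=0$ of Lemma~\ref{pack}.

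Suppose that $V$ is not $e^{K'n}$-generic. Then for some $T=2^jn^{1/4}<e^{K'n}$ it is $T$-generic, while \eqref{gen} fails for a form of norm in $[T,2T)$. Write this form as $\ell_{t,Z}:p\mapsto t\cdot B(p\circ Z)$. By Lemma~\ref{adm}, $\|t\|\asymp T$. Put $\zeta=1/T$, and round $B,\Lambda,t$ to nets of mesh $e^{-(A+K')n}$. This leaves $e^{O(n)}$ choices for $(T,B,\Lambda,t)$, and on $\mathcal E_A$ we still have $F_i(Z)=O(\zeta)$.

Fix one choice. Consider all admissible tuples, solutions or not, that lead to this $(T,B,t)$. Let $\cU$ be the union of the $\zeta$-balls around their matrices $Z$.

\emph{Small balls.} Let $Z\in\cU$ and $\|s\|\le cT$. Then $\ell_{s,Z}$ is within $O(1)$ of a form of norm $\asymp\|s\|$ in $E_V$, for some $T$-generic $V$. By \eqref{low} and \eqref{gen}, the characteristic function of $B(g_1\circ Z)$ has bounded $L^1$ norm on $\|s\|\le cT$. Esseen's inequality \cite{Ess} bounds the probability of a ball of radius $\zeta$ by $C\zeta^{2k}$ times this norm. So Lemma~\ref{pack} applies, and it remains to prove $\vol\cU\le n^{-cn}$.

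\emph{Volume.} For $Z\in\cU$, the form $\ell=\ell_{t,Z}$ satisfies $\psi(\ell)^2\le C\min(T,n^{3/2})$. So a quarter of the squarefree $\alpha$ satisfy
\begin{equation}\label{badalpha}
[\ell_\alpha]\le x:=Cn^{-d/2}\min(T^{1/2},n^{3/4}).
\end{equation}
On $\|Z\|\le k+4$, the volume is at most $C^n$ times the law of a matrix of i.i.d.\ complex Gaussians of variance $1/n$. We estimate the probability under that law.

For $X^\alpha=X_{j_1}\cdots X_{j_d}$ squarefree, $\ell_\alpha$ is a fixed symmetric $d$-linear form of norm at least $cT$, evaluated at $Z_{j_1},\dots,Z_{j_d}$. Given the last $d-1$ arguments, it is a complex Gaussian, with standard deviation $\varsigma$, say. By \cite{CW}, a Gaussian polynomial of bounded degree is smaller than $y$ times its $L^2$ norm with probability at most $Cy^c$. So $\varsigma\ge T^{3/4}n^{-d/2}$, except with probability $n^{-c}$.

If $[\ell_\alpha]\le x$, then $|e^{\mathrm i\Re\ell_\alpha(\xi-\xi')}-1|\le2x$ for at least half of the pairs $(\xi,\xi')$ in the definition of $[\,\cdot\,]$. For a fixed pair, this has probability at most $Cx/\min(\varsigma,1)\le n^{-c}$. Thus \eqref{badalpha} has probability $p\le n^{-c}$.

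Finally we use Hoeffding's device for $U$-statistics \cite{Hoe}. The fraction of $\alpha$ satisfying \eqref{badalpha} is an average of means of $n'=\lfloor n/d\rfloor$ independent indicators. By convexity and the exponential Markov inequality, it reaches $\frac14$ with probability at most $(2p^{1/4})^{n'}\le n^{-cn}$.
\end{proof}

For an interval $I$, let $I^+$ and $I^-$ be obtained by moving both endpoints outwards, respectively inwards, by $d^{-2n}$.

\begin{prop}\label{transfer}
Fix $R$. If $K$ is a large enough constant and $\eps=e^{-Kn}$, then with probability $1-o(1)$ all intervals $I\subset[0,R^2]$ satisfy
$N_g(I^-)\le N_f(I)\le N_g(I^+)$.
\end{prop}

\begin{proof}
We may assume $\|f\|,\|\gamma\|\le n^C$. Put $\kappa=e^{-K_1n}$. We claim that for a large constant $K_1$ and any $\eps\in[0,e^{-n}]$, with probability $1-o(1)$ the following holds. At every eigenpair of $g$ with $|\lambda|\le R$, the least singular value of $P_{v^\perp}(Dg(v)-\lambda I)$ on $v^\perp$ exceeds $\kappa$.

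Otherwise $(Dg(v)-\lambda I)u=\nu v+O(\kappa)$ for a unit vector $u\perp v$ and some $|\nu|\le n^C$. Put $\zeta=\kappa^{3/2}$. For $|s|\le\kappa$ and $1\le|t|\le2$, the point $z=t(v+su)$ satisfies $\|g(z)-\lambda'z\|\le n^C\kappa^2\le\zeta$, where $\lambda'=t^{d-1}(\lambda+s\nu)$. Among these points there are $c\kappa^2\zeta^{-4}$ with mutual distances at least $2\zeta$. By Lemma~\ref{spread} and Proposition~\ref{generic}, we may assume that all the $z/\|z\|$ are spread and $\zeta^{-1}$-generic.

Let $\cU$ be the union of the $\zeta$-balls around all points with these two properties and $1\le\|z\|\le3$. The small ball hypothesis of Lemma~\ref{pack} holds as in the last proof, with a constant independent of $K_1$. Apply that lemma with $k=1$, $r=0$ and a large $A$ to each $\lambda'$ in a $\zeta$-net of $O(\zeta^{-2})$ points. The claim fails with probability at most
\[
o(1)+e^{Cn}\zeta^{-2}/(\kappa^2\zeta^{-4})=o(1)+e^{Cn}\kappa,
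\]
where $C$ is independent of $K_1$. This proves the claim.

Apply it to $\eps=0$ and to $\eps=e^{-Kn}\le\kappa^3d^{-2n}$. In the chart $(v+v^\perp)\times\C$, the derivative of the eigenpair equations has an inverse of norm at most $n^C/\kappa$, and the second derivative is at most $n^C$. By the quantitative inverse function theorem, the classes of either system with $|\lambda|\le R$ are $n^{-C}\kappa$-separated. Moreover, each lies within $n^C\eps/\kappa$ of a class of the other system. This gives injections in both directions.
\end{proof}

\subsection{Good tuples}

From now on $\eps=e^{-Kn}$ with this $K$, and \emph{generic} means $\eps^{-2}$-generic. A tuple is \emph{good} if it is generic and its vectors are flat and pairwise far. A class \emph{lies in} $I$ if $|\lambda|^2\in I$.

\begin{prop}\label{rare}
If $\delta\to0$ slowly enough, the following hold for all fixed $R,k,r$, uniformly in Borel sets $I\subset[0,R^2]$. In (1) and (2), expectations are restricted to $\Omega_1\cap\{\max|\xi_{i\alpha}|\le n^{d+1}\}$.
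\begin{enumerate}
\item The expected number of classes of $g$ in $I$ that are spread but not good is $o(\mu_n(I)+1)$.
\item For $k\ge2$, the expected number of $k$-tuples of classes of $g$ in $I$ that are admissible but not good is $o(\mu_n(I)^k+1)$.
\item For $r\ge k\ge1$, the expected fraction of the volume of $\cZ_r^k$ filled by good tuples tends to one.
\end{enumerate}
\end{prop}

\begin{proof}
The terms $o(1)$ and $o(n)$ in this proof do not depend on $\delta$. There are countably many of them, since $R$ may be taken to be an integer. So we can choose $\delta$ such that they are all $o(\delta^2)$ and $o(\delta^2n)$, respectively.

There are at most $D^k$ tuples, so negligible events may be discarded. Thus we may assume that Lemma~\ref{det} and Proposition~\ref{generic} apply and that $\|g\|\le n^C$. Let $\pi^{-k}p(V)$ be the supremum of the density of $(g_1(v_a))_a$. By \eqref{KR1}, the expectations in (1) and (2) are at most
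\begin{equation}\label{first}
o(1)+e^{o(n)}\mu_n(I)^k\int p(V)^n\,d\sigma^k(V),
\end{equation}
where we integrate over the generic tuples of the kind in question.

We bound $p(V)$ by Fourier inversion, integrating $|\E e^{\mathrm i\Re\ell(g_1)}|$ over $\ell\in E_V$. The range $n^{1/4}\le\|\ell\|<\eps^{-2}$ contributes $o(1)$ by \eqref{gen}. So does the range $\|\ell\|\ge\eps^{-2}$, because of the factor $e^{-\eps^2\|\ell\|^2/4}$. For $\|\ell\|\le n^{1/4}$ we keep only factors with $|\ell_\alpha|\le n^{-1/3}\|\ell\|$. Each is at most $\exp(-(\frac12-o(1))\operatorname{Var}\Re\ell_\alpha\xi_{1\alpha})$.

We need one Gaussian computation. Let $E\subset\C^n$ be a conjugation invariant subspace of dimension $q=o(n)$. For a unit vector $w$ put
\[
w'=P_Ew,\qquad w''=w-w',\qquad s=\|w'\|^2,\qquad y=|w''^Tw''|^2/(1-s)^2 .
\]
The variable $f_1(w)-f_1(w')$ has variance $1-s^d$. Its square has mean $\tau((w^Tw)^d-(w'^Tw')^d)$, of modulus at most $|\tau|\sqrt y\,(1-s^d)$. So a Gaussian with the same covariance has density at most $b(s,y)/\pi$, where
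\[
b(s,y)=(1-s)^{-1}(1+s)^{-1}(1-|\tau|^2y)^{-1/2}.
\]
Under $\sigma$, the variables $s$ and $y$ are independent, with laws $\mathrm{Beta}(q,n-q)$ and $\mathrm{Beta}(1,\frac{n-q-1}2)$. Since $|\tau|<1$, it follows that
\begin{equation}\label{yint}
\int_{y\ge x}(1-|\tau|^2y)^{-n/2}\,d\sigma\le e^{o(n)-cxn}\qquad(x\ge0).
\end{equation}

(1) Let $E$ be spanned by the coordinates with $|w_j|>n^{-1/2}\log n$. There are $e^{o(n)}$ choices for $E$, and $s\le1-\delta_0^2$. Keeping the monomials that contain some other variable, we get $p(w)\le(1+o(1))b(s,y)$. The density of $s$ on this range is at most $e^{o(n)}(1-s)^n$, unless $E=0$. With \eqref{yint}, the region where $s>\delta^2$ or $y>\delta/2$ contributes at most $e^{-c\delta^2n}$ to the integral in \eqref{first}.

In the remaining region $|w^Tw|^2\le\delta$, and the exact covariance above gives $p(w)\le e^{0.6\delta^2}$. If $w$ is not flat, some $j\le n/100$ coordinates carry mass greater than $t=\delta^2+10\sqrt{j/n}$. For a given $j$, this has measure at most
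\[
\tbinom nj^2(1-t)^{n-j}\le e^{4\sqrt{jn}-0.99nt}\le e^{-0.99\delta^2n}.
\]
So the whole integral is at most $e^{-c\delta^2n}$.

(2) We may insert a factor $\rho^4$ in \eqref{first}. Indeed, expand the eigenpair equation for $v_k$ around $v_1$ and project it to $v_1^\perp$. This shows that $P_{v_1^\perp}(Dg(v_1)-\lambda_1I)$ has a singular value at most $n^C\rho$ on $v_1^\perp$. Lemma~\ref{det} with $r=2$ then gives $|\Delta_1|^2\le\rho^2e^{o(n)}d^nn!$. The same holds for $\Delta_k$.

Fix $v_1,\dots,v_{k-1}$, and let $E$ be spanned by these vectors and their conjugates, so that $q=2k-2$. Take $w=v_k$. It is not far from all the others, so $s>\delta$. By Lemma~\ref{adm} and $|\tau|<1$, the number $p(V)$ is at most $1+C\delta^2$ times its value for Gaussian coefficients with the same covariance.

In the Gaussian case, the covariance of the first $k-1$ values differs from the standard one by a traceless matrix of size $O(\delta)$. They therefore contribute a factor $1+O(\delta^2)$. The conditional density of the last value is at most $b(s,y)/\pi$, because $f_1(w)-f_1(w')$ is independent of $f_1|_E$. It is also at most $C\rho^{-2}$, by Lemma~\ref{adm}. Using the second bound $q+1$ times, we get
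\begin{equation}\label{second}
\rho^4p(V)^n\le Ce^{C\delta^2n}\,\rho^{2-2q}\,b(s,y)^{n-q-1}.
\end{equation}

Complete the nearest vector $v_1$ to an orthonormal basis of $E$. Let $x_2,\dots,x_q$ be the squared moduli of the coordinates of $w$ along the other basis vectors, and put $x_1=1-s$. The $x_j$ are independent of $y$ and have joint density at most $n^qx_1^{n-q-1}$. Moreover $\rho^2\ge\sum x_j$, and $(\sum x_j)^{1-q}$ is integrable on $[0,1]^q$. Hence the integral of \eqref{second} is at most $e^{o(n)+C\delta^2n}(1+\delta)^{-n}\le e^{-c\delta n}$.

(3) By Lemma~\ref{spread} we may assume that all points of $\cZ_r$ are spread. By Proposition~\ref{generic}, it suffices to bound the volume of the non-flat points and, if $k\ge2$, of the pairs of flat points that are not far. By \eqref{Bez}, \eqref{KR2} and Lemma~\ref{det}, the expected fractions are at most $o(1)+e^{o(n)}\int p(V)^{n-r}$, over the same sets as in (1) and (2). The estimates above apply. For pairs, the $r\ge2$ missing factors compensate for the absence of $\rho^4$ in \eqref{second}.
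\end{proof}

\section{Proofs}\label{proofs}

\subsection{A single equation}

Put $M=\log(1/\delta)$ and $L=M^d$. Then $L\to\infty$, and $L^j\delta\to0$ for every $j$. We call $f_i$ \emph{regular} if $\max_\alpha|\xi_{i\alpha}|\le n^{d+1}$ and each variable divides at most $2n^{d-1}L^{-2}$ of the monomials with $|\xi_{i\alpha}|>L$. By Chernoff's bound, the event $\Omega_0$ that all $f_i$ are regular has probability $1-o(1)$. We write $\E'$ for expectation conditioned on $\Omega_0$. Under it the $g_i$ are still i.i.d.

Fix $k$ and a good tuple $V$. All estimates below are uniform in $V$. Let $J$ be the set of $j$ with $\max_a|v_{a,j}|\le M/\sqrt n$. Call $\alpha$ \emph{active} for $g_i$ if $|\xi_{i\alpha}|\le L$ and $X^\alpha$ contains a variable from $J$. Let $\cG_i$ be the $\sigma$-field generated by the active set and by the inactive $\xi_{i\alpha},\gamma_{i\alpha}$. Given $\cG_i$, the active coefficients are independent. The $\cG_i$ together determine $\Omega_0$ and $\Omega_1$. Put
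\[
Y=(g_i(v_a))_{a\le k},\qquad b_i=\E(Y\mid\cG_i),\qquad\chi_i=\one\{\|b_i\|\le L^3\sqrt n\}.
\]

The cutoff $\chi_i$ is harmless. Let $f_i^L$ have the coefficients $\one\{|\xi|\le L\}(\xi-\E(\xi\mid|\xi|\le L))$, where $\xi=\xi_{i\alpha}$. By Hoeffding's inequality and a net of size $C^n$, outside a negligible event all $|f_i^L|$ are at most $L^2\sqrt n$ on the unit ball. Up to the noise, each entry of $Y-b_i$ is a difference of two values of $f_i^L$. Hence, outside a negligible event,
\begin{equation}\label{cut}
\chi_i=1\quad\text{for all $i$ and all good $V$ with }\|Y\|\le\sqrt n .
\end{equation}

Let $x^a$ be row $i$ of $X^a$, so that $x^a(u)=Dg_i(v_a)P_{v_a^\perp}u$. We regard $Y_a$ and $x^a(u)$ as linear forms in $g_i$. Let $W$ be their span, and let $W_0$ be the orthogonal complement of $Y_1,\dots,Y_k$ in $W$. Let $\cP$ and $\cQ$ be the spaces of polynomials of degree at most $k$ in forms from $W$ and from $W_0$, respectively. Let $\cQ_j\subset\cQ$ consist of the homogeneous ones of degree $j$. Substituting $y$ for $Y$ turns $P\in\cP$ into $P_y\in\cQ$. For an expression $P$ that is multilinear in some of the $x^a$, let $|P|$ be the Euclidean norm of its coefficient tensor.

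Let $\cH$ be the Hilbert space of $\cG_i$-measurable random elements $\Phi$ of $\cQ$, with
\[
\|\Phi\|_\cH^2=\E'\big[\chi_i|\Phi(g_i)|^2;\ Y=0\big].
\]
It contains $\cQ$ as the space of nonrandom elements.

\begin{lemma}\label{row}
There are linear maps $H(y):\cP\to\cH$, holomorphic in $y\in\C^k$ and with $H(0)P=P_0$, such that the following hold.
\begin{enumerate}
\item If $f_i$ is regular, $\chi_i=1$ and $\|y\|\le1$, then uniformly in $P$,
\[
\E\big[|P|^2;\,Y=y\mid\cG_i\big]=e^{-(1+o(1))\|y\|^2}\;\E\big[|H(y)P|^2;\,Y=0\mid\cG_i\big].
\]
\item There is a linear map $\sA:\cH\to(\cQ_{k-1},\|\cdot\|_G)$ of operator norm at most $1+o(1)$ that vanishes on $\cQ_k$ and equals $\pi^{-k/2}\,\mathrm{id}$ on $\cQ_{k-1}$. For $P$ multilinear in $x^1,\dots,x^k$ it satisfies
\begin{equation}\label{deriv}
\|\sA\,\partial_{y_a}H(0)P\|_G^2\le o(1)\big(\|P_0\|_\cH^2+|P|^2\big).
\end{equation}
\end{enumerate}
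\end{lemma}

\begin{proof}
\emph{The forms.} Let $U$ be the span of the $v_a$. A tensor $\ell\in W$ is the symmetrization of $((P_U+dP_{U^\perp})\otimes P_U^{\otimes(d-1)})\ell$. So it is a sum of $k^{d-1}$ symmetrized tensors $u\otimes v_{a_2}\otimes\dots\otimes v_{a_d}$ with $\|u\|\le C\|\ell\|$. Since $V$ is good, this gives
\[
|\ell_\alpha|\le C\delta\|\ell\|,\qquad\sum_\alpha e_\alpha(v_a)\ell_\alpha=o(\|\ell\|).
\]
We have $|J^c|\le kn/M^2$, so restricting the factors $v_a$ to $J$ changes $\ell$ by $o(\|\ell\|)$. After this change, regularity bounds the mass of $\ell$ on the inactive $\alpha$ by $CM^{2d-2}L^{-2}\|\ell\|^2$. Hence the inactive part of every $\ell\in W$ has norm $o(\|\ell\|)$.

\emph{Tilting.} Condition on $\cG_i$, with $f_i$ regular and $\chi_i=1$. Let $\E_\theta$ refer to the law with density $e^{2\Re\theta\cdot Y}/z(\theta)$, where $z(\theta)$ normalizes. The active coefficients remain independent. For active $\alpha$ we have $|e_\alpha(v_a)|\le C\delta M/\sqrt n$. So for $\|\theta\|\le4L^3\sqrt n$, the tilt changes the law of $\xi_{i\alpha}$ by a factor $1+O(L^5\delta)$, and it merely shifts $\gamma_{i\alpha}$. The real covariance of $Y$ is then the standard one up to $o(1)$.

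It follows that $\log z$ has Hessian $2I+o(1)$ on this ball. Its gradient at $0$ has norm $2\|b_i\|$. So it has a minimum at a point $\theta$ with
\[
\E_\theta Y=0,\qquad\|\theta\|\le2\|b_i\|,\qquad|\log z(\theta)|\le C\|b_i\|^2 .
\]

\emph{A local limit theorem.} Under $\E_\theta$, Lemma~\ref{poly} applies to the centered active coefficients and the active parts of the forms. Let $Q\in\cQ$ with $\E_\theta|Q|^2=1$, and put $\phi(t)=\E_\theta|Q|^2e^{\mathrm i\Re t\cdot Y}$. Part (2) of that lemma gives $\phi(t)\to e^{-\|t\|^2/4}$. Let $\ell=\sum t_ae(v_a)$. We have three bounds.
\begin{itemize}
\item If $\|\ell\|\le n^{1/4}$, part (3) and Taylor's formula give $|\phi(t)|\le Ce^{-c\|t\|^2}$.
\item If $n^{1/4}\le\|\ell\|<\eps^{-2}$, part (3) gives $|\phi(t)|\le Ce^{-c\psi(\ell)^2}$, because more than half of the squarefree $\alpha$ are active. Then \eqref{gen} applies.
\item If $\|\ell\|\ge\eps^{-2}$, we integrate first over the one real Gaussian component of the active noise that enters $\Re t\cdot Y$. Since $Q$ has degree at most $k$ in it, $|\phi(t)|\le Ce^{-c\eps^2\|t\|^2}$.
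\end{itemize}
By Fourier inversion, uniformly in $Q\in\cQ$,
\begin{equation}\label{llt}
\E_\theta[|Q|^2;\,Y=y]=\big(\pi^{-k}e^{-\|y\|^2}+o(1)\big)\,\E_\theta|Q|^2,
\end{equation}
where the error is $o(1)$ in $C^2$ as a function of $y$.

\emph{Proof of (1).} Equip $\cQ$ with the Hermitian form on the left of \eqref{llt} at $y=0$. Let $\mathsf K(y)$ be the operator that represents the form at $y$. On the unit ball, $e^{\|y\|^2}\mathsf K(y)-I$ is Hermitian, is $o(1)$ in $C^2$, and vanishes at $0$. Its linear part is therefore $\sB(y)+\sB(y)^*$, where $\sB(y)$ is complex linear in $y$ and has operator norm $o(\|y\|)$. Thus
\[
e^{\|y\|^2}\mathsf K(y)=(I+\sB(y))^*\big(I+o(\|y\|^2)\big)(I+\sB(y)).
\]
Undoing the tilt multiplies the form at $y$ by $z(\theta)|e^{-\theta\cdot y}|^2$. So (1) holds with
\[
H(y)P:=e^{-\theta\cdot y}\,(I+\sB(y))P_y .
\]

\emph{Proof of (2).} Each $Y_a$ has variance $1+\eps^2$. Its conditional variance is $1-o(1)$ when $f_i$ is regular. Hence $\E\|b_i\|^2=o(1)$. So there is an event $\cT\in\cG_i$ of probability $1-o(1)$ on which $f_i$ is regular, $\theta=o(1)$, $\chi_i=1$ and $z(\theta)=1+o(1)$.

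For $\Phi\in\cH$, define the random element $\Phi^\natural$ of $\cQ$ by $\Phi^\natural(p)=\E_\theta\Phi(p+g_i)$. Let $\sA_j\Phi$ be $\pi^{-k/2}$ times the part of degree $j$ of $\E(\Phi^\natural\mid\cT)$. By \eqref{llt}, Lemma~\ref{poly}(1) and Jensen's inequality,
\[
\|\sA_j\Phi\|_G\le(1+o(1))\|\one_\cT\Phi\|_\cH .
\]
On $\cQ_{k-1}$ we have $\sA_k=0$ and $\sA_{k-1}=\pi^{-k/2}\mathrm{id}$. On $\cQ_k$ we have $\sA_k=\pi^{-k/2}\mathrm{id}$ and $\sA_{k-1}=\pi^{-k/2}\partial_\nu$, where $\nu=\E(\E_\theta g_i\mid\cT)$.

Let $\ell\in W_0$ be a unit form. Tilting changes the mean of $\ell(g_i)$ by $O(\|\theta\|)$. Also $|\E\,\ell(g_i)\one_\cT|\le C\,\Pb(\cT^c)^{1/2}$, since $\ell(g_i)$ is centered. So $\ell(\nu)=o(1)$, and $\partial_\nu$ has operator norm $o(1)$. Therefore $\sA:=\sA_{k-1}-\partial_\nu\sA_k$ has the stated norm and the stated values on $\cQ_k$ and $\cQ_{k-1}$.

Finally,
\[
\partial_{y_a}H(0)P=(\partial_{y_a}\sB-\theta_a)P_0+\partial_{y_a}P_y|_{y=0}.
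\]
On $\cT$ the first term has norm $o(\|P_0\|_\cH)$. The second lies in $\cQ_{k-1}$. Its Gaussian norm is $o(|P|)$, because the component of each $x^b(u)$ along $Y_1,\dots,Y_k$ has norm $o(\|u\|)$. This proves \eqref{deriv}.
\end{proof}

\subsection{The correlation functions}

Count the good $k$-tuples of classes of $g$ with the weight $\prod_i\chi_i$. Let $\varrho_k$ be the density, on $[0,\infty)^k$, of the $\E'$-expectation of the resulting measure of the points $(|\lambda_1|^2,\dots,|\lambda_k|^2)$.

\begin{prop}\label{corr}
For fixed $k$, uniformly on bounded sets,
\[
\varrho_k(x)=(1+o(1))\prod_{a=1}^kd^{\,n-1}e^{-(1-1/d)x_a}.
\]
The contribution of the complement of $\Omega_1$ to $\varrho_k(x)$ is $o(d^{kn})$.
\end{prop}

\begin{proof}
\emph{Step 1: a power series.} By \eqref{Delta}, the product $\prod_a\Delta_a$ is an element of $\cP^{\otimes n}$, with one factor for each equation. Put $y_i=(\lambda_av_{a,i})_a$. For bounded $\lambda\in\C^k$ we have $\|y_i\|\le1$ and $\sum_i\|y_i\|^2=\|\lambda\|^2$. Define the holomorphic function
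\[
\Psi(\lambda)=\Big(\bigotimes_iH(y_i)\Big)\prod_a\Delta_a=\sum_{m\in\mathbb N^k}\Psi_m\lambda^m\ \in\ \cH^{\otimes n}.
\]
Inequalities between positive semidefinite forms are preserved by tensor products. So by Lemma~\ref{row}(1), the integrand in \eqref{KR1} equals $(1+o(1))e^{-\|\lambda\|^2}\|\Psi(\lambda)\|^2$. Integrating over the arguments of the $\lambda_a$, we get, uniformly on bounded sets,
\begin{equation}\label{series}
\varrho_k(x)=(1+o(1))\,e^{-x_1-\dots-x_k}\sum_mw_mx^m,\qquad w_m=\pi^kc_n^k\int_{\mathrm{good}}\|\Psi_m\|^2\,d\sigma^k .
\end{equation}
We will show that for each fixed $m$,
\begin{equation}\label{lower}
w_m\ge(1-o(1))\prod_a\frac{d^{\,n-1-m_a}}{m_a!}.
\end{equation}

\emph{Step 2: projecting $\Psi_m$.} Put $r=\sum_a(m_a+1)$. Expand $\Psi_m$ using \eqref{Delta} and the Taylor series of $H$. A term is given by nonempty sets $S_a$ and by derivatives of the $H(y_i)$ at $0$, with $m_a+1-|S_a|$ derivatives in the $a$-th variable altogether. Call each membership $i\in S_a$, and each derivative of $H(y_i)$, a \emph{defect} at $i$. Every term has exactly $r$ defects. At an index without defect, the tensor factor lies in $\cQ_k$.

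For $T\subset[n]$ with $|T|=r$, apply $\sA$ to the factors of $\Psi_m$ indexed by $T$, and project the other factors orthogonally onto $\cQ_k$. Call the result $\Psi_{m,T}$. The map $\sA$ factors through the orthogonal complement of $\cQ_k$, so
\[
\|\Psi_m\|^2\ge(1-o(1))\sum_T\|\Psi_{m,T}\|^2 .
\]
A term survives in $\Psi_{m,T}$ only if it has exactly one defect at each $i\in T$. It then corresponds to a partition of $T$ into sets $S_a$ and $S_a'$ with $|S_a|+|S'_a|=m_a+1$. Up to sign, it is obtained from $\prod_a\det X^a_{S_a^c}$ by applying
\[
H(0)\ \text{ at }i\notin T,\qquad\sA H(0)\ \text{ at }i\in S_a,\qquad v_{a,i}\,\sA\,\partial_{y_a}H(0)\ \text{ at }i\in S_a'.
\]
There are boundedly many terms for each $T$. We call a term \emph{main} if all $S_a'$ are empty.

We record two facts. First, let $P^a$ be multilinear in the $x^b$ with $b\ne a$. Let $|P^a|_U^2$ be its mean square when the $x^b$ are replaced by independent standard Gaussian covectors vanishing on $U=\operatorname{span}(v_1,\dots,v_k)$. Without this restriction on the covectors, the mean square is $|P^a|^2$. Then
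\begin{equation}\label{sectors}
\|P_0^a\|_G\le C|P^a|,\qquad\Big\|\sum_aP^a_0\Big\|_G^2\ge(1-o(1))\,d^{\,k-1}\sum_a|P^a|_U^2 .
\end{equation}
For the second inequality, project onto the polynomials in the forms $x^b(u)$ with $u\perp U$. These forms are orthogonal to the $Y_a$ and to all $x^a(u')$ with $u'\in U$. Among themselves they satisfy $\langle x^a(u),x^b(u')\rangle=d\langle u,u'\rangle\langle v_a,v_b\rangle^{d-1}$. So their Gram operator is $dI+o(1)$, which gives \eqref{sectors}.

Second, let $S\subset T_0\subset T$. Let the rows of a matrix $X$ outside $T_0$ have Gram determinant $G\neq0$ and common kernel $N$. Then $|\det X_{S^c}|^2/G$ is the squared modulus of the determinant, on $N$, of the rows in $T_0\setminus S$ and the coordinate forms indexed by $S$. Let $h(S,N)$ be its mean when these rows are independent standard Gaussian covectors. Let $h_U(S,N)$ be the mean for Gaussian covectors vanishing on $U$. By Hadamard's inequality, summing over sets of a given size,
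\begin{equation}\label{had}
h_U\le h,\qquad\sum_Sh(S,N)\le C,\qquad\sum_{S\ni j}h(S,N)\le C\|P_N\mathbf e_j\|^2 .
\end{equation}
The $g_i$ are i.i.d., and $h,h_U$ depend only on $S$ and $N$. So when we take expectations, we may replace the equations outside $T_0$ by those with $i>|T_0|$, while the sets $S_a$ of columns stay as they are.

\emph{Step 3: the terms that are not main.} Use the first bound in \eqref{sectors} at each $i\in S_a$, and \eqref{deriv} at each $i\in S_a'$. This gives a factor $o(1)$, and at each $i\in S'_a$ a choice between the norms $\|\cdot\|_\cH$ and $|\cdot|$. For a given choice, let $T_0\supset\bigcup S_a$ be the set of indices carrying the norm $|\cdot|$. The contribution to the squared norm is at most
\[
o(1)\prod_a\prod_{i\in S_a'}|v_{a,i}|^2\cdot\E'\Big[\prod_aG_a\,h(S_a,N_{v_a});\ g_i(v_a)=0\ \forall a,\ \forall i>|T_0|\Big].
\]
Sum over all $S_a$ and $S_a'$, using \eqref{had} and $\|v_a\|=1$. Then integrate against $c_n^k\,d\sigma^k$. By \eqref{KR2} and \eqref{Bez}, the result is $o(d^{kn})$.

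\emph{Step 4: the main terms.} Apply the second bound in \eqref{sectors} at all $r$ indices of $T$. Then sum over $T$ and integrate against $\pi^kc_n^k\,d\sigma^k$. By \eqref{KR2}, the main terms give at least
\begin{equation}\label{mainterm}
(1-o(1))\,\pi^k\big(\pi^{-k}d^{\,k-1}\big)^r\ \E'\int_{\cZ_r^k}\one_{\mathrm{good}}\prod_{i>r}\chi_i\sum_{\substack{S_1,\dots,S_k\text{ disjoint}\\|S_a|=m_a+1}}\ \prod_ah_U(S_a,N_{v_a}).
\end{equation}
By the Cauchy--Binet formula, $\sum_{|S|=m_a+1}h_U(S,N_{v_a})$ is the mean Gram determinant of $r-1-m_a$ of our Gaussian covectors, restricted to $N_{v_a}$. Their covariance vanishes on $v_a$. On the orthogonal complement of $v_a$ in $N_{v_a}$, which has dimension $r-1$, it is $I+O(\sum_{b\ne a}\|P_{N_{v_a}}v_b\|^2)$. For the identity covariance, the mean Gram determinant is $(r-1)!/m_a!$. Using \eqref{had} to drop the condition of disjointness, we find that the inner sum in \eqref{mainterm} equals
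\[
\prod_a\frac{(r-1)!}{m_a!}+O\Big(\sum_{a\ne b}\Big(\|P_{N_{v_a}}v_b\|^2+\sum_j\|P_{N_{v_a}}\mathbf e_j\|^2\|P_{N_{v_b}}\mathbf e_j\|^2\Big)\Big).
\]
By Lemma~\ref{tangent} and Proposition~\ref{rare}(3), the expected average of the error over $\cZ_r^k$ is $o(1)$. By Proposition~\ref{rare}(3) and \eqref{cut}, the indicators in \eqref{mainterm} remove an expected fraction $o(1)$ of the volume. By \eqref{Bez}, the expression \eqref{mainterm} is therefore
\[
(1-o(1))\,\pi^{k-kr}d^{(k-1)r}\big(d^{\,n-r}\pi^{r-1}\big)^k\prod_a\frac1{m_a!}=(1-o(1))\frac{d^{\,kn-r}}{\prod_am_a!}.
\]
Together with Step 3 and the triangle inequality, this proves \eqref{lower}.

\emph{Step 5: equality.} Put $\hat w_m=w_m/d^{\,k(n-1)}\ge0$. There are at most $D^k$ tuples of classes. So for every fixed $x_0$, \eqref{series} gives
\begin{equation}\label{total}
\sum_m\hat w_m\int_{[0,x_0]^k}e^{-x_1-\dots-x_k}x^m\,dx\le(1+o(1))\Big(\frac d{d-1}\Big)^k=(1+o(1))\sum_md^{-|m|}.
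\end{equation}
Letting $x_0\to\infty$, we see that every subsequential limit of the coefficients satisfies $\sum_mm!\,\hat w_m\le\sum_md^{-|m|}$. By \eqref{lower} it also satisfies $m!\,\hat w_m\ge d^{-|m|}$ for each $m$. Hence $\hat w_m\to d^{-|m|}/m!$.

A power series with nonnegative coefficients is increasing in each variable. So \eqref{total} also shows that the series $\sum\hat w_mx^m$ are locally uniformly bounded. They therefore converge locally uniformly to $e^{(x_1+\dots+x_k)/d}$, which is the first claim.

The event $\Omega_1$ is determined by the $\cG_i$, and Lemma~\ref{row}(1) holds conditionally. So the contribution of its complement also has the form \eqref{series}. Its total mass is $o(D^k)$, and monotonicity gives the second claim.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\mu_n(I^+\setminus I^-)=O(d^{-n})$. By Proposition~\ref{transfer}, it therefore suffices to prove the theorem for $g$, with $R+1$ in place of $R$. We restrict all expectations to $\Omega_0\cap\Omega_1$, which has probability $1-o(1)$. By Proposition~\ref{corr} and \eqref{cut}, the expected number of good tuples of classes in $I_1\times\dots\times I_k$ is
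\begin{equation}\label{moments}
(1+o(1))\prod_a\mu_n(I_a)+o(1).
\end{equation}
Let $N'(I)$ count the flat classes in $I$. By Lemma~\ref{spread} and Proposition~\ref{rare}(1), the ratio $(N_g(I)-N'(I))/(\mu_n(I)+1)$ tends to zero in probability. So we may work with $N'$.

(1) Every pair of distinct flat classes is admissible. By \eqref{moments} and Proposition~\ref{rare},
\[
\E N'(I_n)=(1+o(1))\mu_n(I_n),\qquad\E N'(I_n)(N'(I_n)-1)=(1+o(1))\mu_n(I_n)^2 .
\]
Chebyshev's inequality gives the claim.

(2) Let $I=\bigcup_jI_n^j$. Call a flat class in $I$ \emph{isolated} if it is far from all other flat classes in $I$. By Proposition~\ref{rare}(2) for pairs, all flat classes in $I$ are isolated with probability $1-o(1)$.

Outside a negligible event, every $k$-tuple of distinct isolated classes is good, by Proposition~\ref{generic}. Conversely, suppose that a good $k$-tuple in $I$ contains a class that is not isolated. Then it extends to an admissible $(k+1)$-tuple in $I$ that is not good. By Proposition~\ref{rare}(2), the expected number of these is $o(1)$. So \eqref{moments} also holds for tuples of distinct isolated classes. Thus all mixed factorial moments of the numbers of isolated classes in $I_n^1,\dots,I_n^q$ converge to those of independent Poisson variables with means $\mu^j$. This implies convergence in distribution.
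\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $f$ has infinitely many classes. Then its eigenvectors contain a projective curve. On this curve $\lambda$ is a section of $\mathcal O(d-1)$, so it has a zero, and $N_f([0,1])=\infty$. By Theorem~\ref{main}(1) this has probability $o(1)$. So with probability $1-o(1)$ there are at most $D$ classes. For every $x>0$, Theorem~\ref{main}(1) gives $N_f([0,x])/D\to1-e^{-(1-1/d)x}$ in probability. Since $d\geq 2$, the argument of $\lambda$ is uniform within each class. This proves (1). Part (2) is Theorem~\ref{main}(2) for intervals of length of order $d^{-n}$ near $x$ and near $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We choose $1\le a_1<a_2<\cdots$ recursively. Let $\xi$ be rotation invariant, with $|\xi|=a_l$ with probability $2^{-l}a_l^{-2}$ for each $l\ge1$, and $\xi=0$ otherwise. Then \eqref{hyp} holds with $\tau=0$. The truncation $\xi^{(j)}=\xi\one\{|\xi|\le a_j\}$ has variance $s_j=1-2^{-j}$, and its law depends only on $a_1,\dots,a_j$.

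Put $I_j=[2^j,2^j+1]$. By Theorem~\ref{main}(1) and scaling, for the coefficients $\xi^{(j)}$ the ratio $N_f(I_j)/\mu_n(I_j)$ tends in probability to $t_j=\mu_n(I_j/s_j)/\mu_n(I_j)$. This number does not depend on $n$, and $t_j\to e^{-(1-1/d)}\ne1$.

Given $a_1,\dots,a_j$, choose $n_j>n_{j-1}$ so large that three conditions hold at $n=n_j$: we have $I_j\subset[0,R_n^2]$, we have $\mu_n(I_j)\ge j$, and the ratio is within $1/j$ of $t_j$ with probability at least $1-1/j$. Then choose $a_{j+1}>\max(a_j,jn_j^{d+1})$. At $n=n_j$, the truncation changes no coefficient with probability at least $1-1/j$. So for the coefficients $\xi$, the ratio $N_f(I_j)/\mu_{n_j}(I_j)$ tends in probability to $e^{-(1-1/d)}$ along $n_j$.
\end{proof}

\end{document}
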